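# Exact $L^p$ convergence rates for non-reversible Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik proved that a Markov process converges exponentially in $L^p$ if it and its time reversal are exponentially ergodic with comparable weights. We find the optimal rate in this theorem and prove a converse with no loss of rate. For processes with transition densities, the $L^p$ rate equals the best weighted ergodicity rate shared by the process and its reversal. We also compute the $L^p$ rate of every stationary one-dimensional Lévy-driven Ornstein–Uhlenbeck process in terms of its Lévy measure. Finally, we prove exponential $L^p$ convergence for a class of nonlinear jump equations in $\mathbb R^d$.

## 1. Introduction

### Notation

Let $P$ be a Markov kernel on a standard Borel space, with invariant probability $\pi$ and time reversal $P^*$. Put $\Pi(x,\cdot)=\pi$ and $T_n=P^n-\Pi$. Throughout, $1<p<\infty$ and $1/p+1/q=1$. Norms are those of $L^p(\pi)$, and pointwise inequalities hold $\pi$-a.e. The *$L^p$ rate* is
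$$\gamma_p=-\lim_n \tfrac1n\log\|T_n\|_p\in[0,\infty].$$
In continuous time we take $P=P_1$. Since $\|P_t-\Pi\|_p$ is nonincreasing, $\gamma_p$ is then the decay rate of the whole semigroup.

For a signed kernel $K$, let $|K|(x,\cdot)$ be the total variation measure of $K(x,\cdot)$. A *weight* is a finite measurable function $\phi\ge1$. Its ergodicity rate is
$$\beta(\phi)=\sup\{\beta\in\mathbb R:\ |T_n|\phi\le Ce^{-\beta n}\phi\ \text{ for some $C$ and all }n\ge 1\}.$$
Define $\beta^*(\phi)$ in the same way for $P^*$. An exponential $\phi$-coupling of rate $\beta$, in the sense of [Ku], gives $\beta(\phi)\ge\beta$.

### Previous results

The main theorem of Kulik [Ku, Theorem 3.2 and its corollary] assumes that the process and its reversal have exponential $\phi$- and $\phi^*$-couplings of rate $\beta$, with $\phi\asymp\phi^*$. It concludes that
$$\gamma_p\ge \frac{\beta}{2\max(p,q)-1}.\tag{1}$$

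For reversible chains, geometric ergodicity is equivalent to $\gamma_2>0$ [RR, RT], and $\gamma_2\ge\beta(\phi)$ [Ba, Theorem 6.1]. Without reversibility, Kontoyiannis and Meyn [KM] showed that, for irreducible aperiodic chains, $\gamma_2>0$ gives a weight with $\beta(\phi)>0$ dominating any prescribed $L^2$ function. They also showed that geometric ergodicity does not imply $\gamma_2>0$. Taghvaei and Mehta [TM] bound $\|T_1\|_2$ when $P$ and $P^*$ satisfy a common drift and minorization condition.

Kulik's principal application [Ku, Theorem 5.1] is the Lévy-driven Ornstein–Uhlenbeck (OU) process. He proves $\gamma_p>0$, with no value for the rate, for pure-jump noise of finite variation whose jumps are bounded and have infinite activity on both sides. He raises the extension to nonlinear equations in his Remark 5.1. Other special cases follow from second quantization [Pe] and, for stable noise and $p=2$, from the maximal correlation formula of [BDK]. Sarkar [Sar] determines the point spectrum under moment and nondegeneracy assumptions. He also gives a sufficient condition for compactness, and shows that compactness requires all moments to be finite.

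### New results

Let $S_n(x,\cdot)$ be the part of $P^n(x,\cdot)$ singular to $\pi$. Invariance of $\pi$ gives $S_{n+m}\le S_nS_m$, so
$$\sigma_p=-\lim_n\tfrac1n\log\|S_n\|_p$$
exists. If some $P^n$ has a density with respect to $\pi$, then $\sigma_p=\infty$. This includes every countable chain.

**Theorem 1.** For every $P$ and $p$,
$$\boxed{\ \max_{V}\ \min\{\beta(V^{1/p}),\ \beta^*(V^{1/q})\}=\min\{\gamma_p,\sigma_p\}\ }$$
where $V$ ranges over weights. More precisely:

**(a)** If $\beta(V^{1/p})\ge\beta$ and $\beta^*(V^{1/q})\ge\beta^*$ for real $\beta,\beta^*$, then $\min\{\gamma_p,\sigma_p\}\ge\beta/q+\beta^*/p$.

**(b)** For every weight $W\in L^1(\pi)$, the maximum is attained at some $V\in L^1(\pi)$ with $V\ge W$.

**(c)** Suppose that some $P^m$ is not a.e. purely singular, as is the case for every irreducible chain. Then $\gamma_p>0$ if and only if some weight $\phi$ has both $\beta(\phi)>0$ and $\beta^*(\phi)>0$.

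So, at integer times, a common weight is necessary as well as sufficient. The term $\sigma_p$ cannot be omitted. For example, on $\{0,1\}^{\mathbb N}$ with uniform measure, let $Q$ resample each coordinate independently with probability $1/2$. Then $P=(Q+\Pi)/2$ has $\gamma_2=\log4$ and $\sigma_2=\log2$.

**Theorem 2.** Suppose that $\beta(\phi)\ge\beta>0$ and $\beta^*(\phi^*)\ge\beta^*>0$.

**(a)** If $\phi\asymp\phi^*$, then $\gamma_p\ge(\beta+\beta^*)/\max(p,q)$. Equality can occur for every $\beta,\beta^*,p$.

**(b)** If $\phi$ and $\phi^*$ are nondecreasing functions of one measurable real function $h$, then $\gamma_p\ge\min(\beta/q,\beta^*/p)$. No relation between their sizes is needed.

Part (a) improves (1) by a factor of at least $3$. Part (b) also gives a larger rate than (1), and applies to any two radially increasing weights.

Next consider the real OU process
$$dX_t=-aX_t\,dt+dZ_t,\qquad a>0.$$
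Here $Z$ is any nondeterministic Lévy process whose Lévy measure satisfies $\int_{|u|>1}\log|u|\,\mu(du)<\infty$. This is exactly the condition for $\pi$ to exist.

For a nonincreasing function $F\ge0$, put
$$D_F(\Lambda)=\limsup_{r\to\infty}\frac{F(\Lambda r)}{F(r)},\qquad \operatorname{ind}F=\lim_{\Lambda\to\infty}\frac{-\log D_F(\Lambda)}{\log\Lambda}\in[0,\infty],$$
with $0/0=0$. The limit exists by submultiplicativity; up to sign it is the upper Matuszewska index. Let
$$F_\pm(r)=\pi\{x:\pm x>r\},\qquad \alpha_\pm=\operatorname{ind}F_\pm,\qquad \alpha=\min(\alpha_+,\alpha_-).$$
Say that $Z$ has *finite type* if it is a compound Poisson process plus a drift. In that case let $\lambda=\mu(\mathbb R)$. Set
$$s_p=\begin{cases}\infty&\text{if $Z$ is not of finite type},\\ \lambda/q&\text{for finite type with jumps of one sign},\\ \lambda-\min(\lambda,a)/p&\text{for finite type with jumps of both signs}.\end{cases}$$

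**Theorem 3.** For every such OU process,
$$\boxed{\ \gamma_p=\min\{a,\ a\alpha/p,\ s_p\}.\ }\tag{2}$$
In particular, $\gamma_p>0$ if and only if $\alpha>0$. The index is determined by the Lévy measure: $\alpha_+=\operatorname{ind}G$, where
$$G(r)=\sup_{k\in\mathbb N}\Big(\frac{N(r/k)}{k}\Big)^k,\qquad N(r)=\frac1a\int_{u>0}\log^+\!\frac{u}{r\vee1}\,\mu(du).\tag{3}$$
Moreover, with $\bar\mu(r)=\mu((r,\infty))$:

**(i)** $\alpha_+\ge\operatorname{ind}\bar\mu$, with equality if $\bar\mu$ is regularly varying.

**(ii)** $\alpha_+=\infty$ if $\bar\mu(r)\le e^{-cr\log r}$ for some $c>0$ and all large $r$.

**(iii)** For every $h(r)=o(r\log r)$ there is a $\mu$ with $\bar\mu(r)\le e^{-h(r)}$ for large $r$ and $\alpha_+=0$.

The symmetric statements hold for $\alpha_-$.

Thus bounded jumps always give $\gamma_p>0$, and under Kulik's assumptions $\gamma_p=a$. By (iii), finiteness of all exponential moments does not imply $\gamma_p>0$, even when $Z$ has a Brownian component.

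**Theorem 4.** Let $b:\mathbb R^d\to\mathbb R^d$ be Lipschitz, with $\langle b(x),x\rangle\le C-c|x|^2$ for some $c>0$. Let $Z$ be a Lévy process with bounded jumps whose Lévy measure dominates a positive multiple of Lebesgue measure on a ball about $0$. Then $dX_t=b(X_t)dt+dZ_t$ has a unique invariant probability, and $\gamma_p>0$ for all $p$.

Theorem 1(a) and the bounds in Theorem 2 are short consequences of Schur's test. The main contributions, which to my knowledge are new, are the converse in Theorem 1 and Theorems 3 and 4.

## 2. Proof of Theorem 1

The adjoint of a kernel is defined by $\pi(dx)K(x,dy)=\pi(dy)K^*(y,dx)$. We have $|K|^*=|K^*|$ and $|KL|\le|K||L|$. Hence the norm $\|K\|_{\rm reg}=\big\||K|\big\|_p$ is submultiplicative, and
$$\omega_p=-\lim_n\tfrac1n\log\|T_n\|_{\rm reg}$$
exists.

The first lemma is classical. It consists of Schur's test and its converse, proved by Rubio de Francia's iteration [CJR].

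**Lemma 5.** Let $K$ be a nonnegative kernel with adjoint $K^*$.

(a) If a weight $V$ satisfies $KV^{1/p}\le AV^{1/p}$ and $K^*V^{1/q}\le BV^{1/q}$, then $\|K\|_p\le A^{1/q}B^{1/p}$. In particular,
$$\|K\|_p\le\|K1\|_\infty^{1/q}\,\|K^*1\|_\infty^{1/p}.\tag{4}$$

(b) If $\|K\|_p<\infty$ and $W\in L^1$ is a weight, then some $V\in L^1$ with $V\ge W$ satisfies the hypotheses of (a) with finite $A,B$.

*Proof.* (a) Let $u=V^{1/p}$, so that $u^{p-1}=V^{1/q}$. Hölder's inequality gives
$$|Kf|^p\le (Ku)^{p-1}K(|f|^pu^{1-p})\le A^{p-1}u^{p-1}K(|f|^pu^{1-p}).$$
Integrating gives $\|Kf\|_p^p\le A^{p-1}B\|f\|_p^p$.

(b) The claim is symmetric under $(K,p)\leftrightarrow(K^*,q)$, so assume $p\ge2$. For $u\ge 0$ let
$$\Phi u=Ku+(K^*u^{p-1})^{1/(p-1)}.$$
This map is positively homogeneous, and it is countably subadditive by Minkowski's inequality. Also $\|\Phi u\|_p\le M\|u\|_p$ for some $M>0$. Put
$$u=\sum_{j\ge0}(2M)^{-j}\Phi^j(W^{1/p}).$$
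Then $u\in L^p$, $u\ge W^{1/p}$ and $\Phi u\le2Mu$. Take $V=u^p$. ∎

The key step is that replacing $T_n$ by $|T_n|$ costs nothing on the exponential scale, apart from the singular part. The truncation below is related to the tail-norm method of [GW].

**Proposition 6.** $\omega_p=\min\{\gamma_p,\sigma_p\}$.

*Proof.* We have $\|T_n\|_p\le\|T_n\|_{\rm reg}$ and $S_n\le|T_n|$. This proves "$\le$".

For the converse, fix $n$ and write $P^n(x,dy)=k(x,y)\pi(dy)+S_n(x,dy)$, with $k$ jointly measurable. For $M\ge1$, let $R_M$ have density $(k-M)^+$. Then $0\le R_M\le P^n$, and $\|R_M1\|_p\to0$ as $M\to\infty$.

Let $f\ge0$ with $\|f\|_p=1$, and put $g=f1_{\{f>L\}}$. Then $\pi(g)\le L^{1-p}$ and
$$R_Mf\le L\,R_M1+P^ng=L\,R_M1+T_ng+\pi(g).$$
Hence $\|R_M\|_p\le L\|R_M1\|_p+\|T_n\|_p+L^{1-p}$. Letting $M\to\infty$ and then $L\to\infty$ gives
$$\limsup_M\|R_M\|_p\le\|T_n\|_p.$$

Fix $\varepsilon>0$ and put $\delta=\|T_n\|_p+\|S_n\|_p+\varepsilon$. For large $M$ we obtain
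$$T_n=B+R,\qquad |B|\le M\Pi,\qquad R\ge0,\qquad \|R\|_p\le\delta,$$
where $B$ has density $(k\wedge M)-1$ and $R=R_M+S_n$. Expand $(B+R)^m$, and group the words by the first and last occurrences of $B$:
$$T_{nm}=R^m+\sum_{i+j=m-1}R^iBR^j+\sum_{i+l+j=m-2}R^i\,B\,T_n^{\,l}\,B\,R^j.$$
The operator $BT_n^{\,l}B$ maps $L^1$ to $L^\infty$ with norm at most
$$\|B\|_{p\to\infty}\,\|T_n\|_p^l\,\|B\|_{1\to p}\le M^2\delta^l.$$
It therefore has a density bounded by this number, that is, $|BT_n^{\,l}B|\le M^2\delta^l\Pi$. Consequently
$$\|T_{nm}\|_{\rm reg}\le\delta^m+mM\delta^{m-1}+m^2M^2\delta^{m-2}.$$
Take $m$-th roots, let $m\to\infty$, and then let $\varepsilon\to0$. This gives $e^{-n\omega_p}\le\|T_n\|_p+\|S_n\|_p$. Now take $n$-th roots and let $n\to\infty$. ∎

*Proof of Theorem 1.* Part (a) follows from Lemma 5(a) applied to $|T_n|$, together with Proposition 6.

For (b), apply Lemma 5(b) to
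$$K=\sum_{n\ge1}\frac{|T_n|}{n^2\|T_n\|_{\rm reg}},$$
omitting zero terms. The resulting $V$ satisfies, for all $n$,
$$|T_n|V^{1/p}\le Cn^2\|T_n\|_{\rm reg}V^{1/p},\qquad |T_n^*|V^{1/q}\le Cn^2\|T_n\|_{\rm reg}V^{1/q}.$$
Both ergodicity rates are therefore at least $\omega_p$. With (a), this proves (b) and the boxed formula.

For (c), positivity of $\gamma_p$ does not depend on $p$, by the Riesz–Thorin theorem. In view of the formula for $p=2$, it suffices to show that $\gamma_2>0$ implies $\sigma_2>0$.

Put $S=S_m$. The functions $S^k1$ decrease to some $g$ with $g=Sg\le P^mg$. Integrating shows $g=P^mg$, so $g$ is constant because $\gamma_2>0$. Since $S1<1$ on a set of positive measure, $g=0$. From $S_{2km}\le S^kP^{km}$ we get
$$\|S_{2km}\|_2\le\|S^k1\|_2+\|T_{km}\|_2\longrightarrow0.$$
Submultiplicativity now gives $\sigma_2>0$. ∎

## 3. Proof of Theorem 2

(a) We may take $\phi^*=\phi$ and, by duality, $p\ge2$. For $\theta=q/p\le1$, Hölder's inequality gives
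$$|T_n|\phi^\theta\le2^{1-\theta}(|T_n|\phi)^\theta.$$
So $\beta(\phi^\theta)\ge\theta\beta$. Theorem 1(a) with $V=\phi^q$ yields $\gamma_p\ge(\beta+\beta^*)/p$.

For sharpness, let $c=\beta+\beta^*$, and let $X_t$ be the time remaining until the next point of a Poisson process of rate $c$. Then $\pi$ is exponential with parameter $c$, and
$$(P_t-\Pi)f(x)=1_{\{x>t\}}\big(f(x-t)-\pi f\big).$$
The norm of this function is $e^{-ct/p}\|f-\pi f\|_p$, so $\gamma_p=c/p$. The reversed process is the time since the last point, and
$$(P_t^*-\Pi)f(x)=e^{-ct}\Big(f(x+t)-\int f(y+t)\,\pi(dy)\Big).$$
For $\phi(x)=e^{\beta x}$, these formulas give $\beta(\phi)\ge\beta$ and $\beta^*(\phi)\ge c-\beta=\beta^*$. Sharing the Poisson points gives $\phi$-couplings with the same rates, so the bound is also sharp under the coupling hypothesis of [Ku]. For $p<2$, exchange $\beta$ and $\beta^*$ and reverse time.

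(b) Write $|T_n|=K_1+K_2$, where $K_1(x,dy)$ is the restriction to $\{h(y)\ge h(x)\}$. By monotonicity,
$$K_11\le\frac{|T_n|\phi}{\phi},\qquad K_2^*1\le\frac{|T_n^*|\phi^*}{\phi^*}.$$
Also $K_1^*1\le2$ and $K_21\le2$. Apply (4) to each kernel. ∎

## 4. The OU rate: proof of (2)

### Preliminaries

Write $T_t=P_t-\Pi$, and let $\|\cdot\|_e$ be the distance to the compact operators on $L^p(\pi)$. A kernel with bounded density with respect to $\pi$ is compact. Every spectral value of $T_t$ of modulus greater than $\|T_t\|_e=\|P_t\|_e$ is an eigenvalue of both $T_t$ and its Banach adjoint.

**Lemma 7.** Suppose that $\|P_t\|_e<e^{-\gamma t}$ for some $t>0$, and that $\|T_sf\|_p=O(e^{-\gamma s})$ for every $f$ in a dense set. Then $\gamma_p\ge\gamma$.

*Proof.* Otherwise $T_t^*g=\zeta g$ for some $g\ne0$ and $|\zeta|>e^{-\gamma t}$. For $f$ in the dense set,
$$|\zeta|^k|\langle f,g\rangle|=|\langle T_{kt}f,g\rangle|=O(e^{-\gamma kt}).$$
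So $\langle f,g\rangle=0$ on a dense set, a contradiction. ∎

We use two elementary properties of the index.

**(I1)** If $0<\theta<\operatorname{ind}F$, then $F(r)=O(r^{-\theta})$. To see this, choose $\Lambda$ with $D_F(\Lambda)<\Lambda^{-\theta}$ and iterate.

**(I2)** If $F(r)\ge cG(Cr)$ and $G(r)\ge cF(Cr)$ for large $r$, then $\operatorname{ind}F=\operatorname{ind}G$. Indeed, $D_F(\Lambda)\le c^{-2}D_G(\Lambda/C^2)$, and symmetrically.

Rescaling time replaces $\mu$ by $\mu/a$ and $\gamma_p$ by $\gamma_p/a$. So we take $a=1$ in Sections 4 and 5. In the finite-type case we translate $X$ to remove the drift of $Z$; by (I2) this does not change $\alpha$. We have
$$P_tf(x)=\int f(e^{-t}x+y)\,\nu_t(dy),$$
where $\nu_t$ is infinitely divisible with Lévy measure $B\mapsto\int_0^t\mu(e^sB)\,ds$.

This Lévy measure is absolutely continuous and has mass $t\mu(\mathbb R)$. By splitting off compound Poisson factors, the singular part of $\nu_t$ has mass at most $e^{-t\mu(\mathbb R)}$. It vanishes if $Z$ has a Gaussian part. So $\nu_t$ is absolutely continuous, except in the finite-type case, where its singular part is $e^{-\lambda t}\delta_0$. Accordingly, put $S_tf(x)=e^{-\lambda t}f(e^{-t}x)$ in the finite-type case, and $S_t=0$ otherwise.

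The law $\pi=\nu_\infty$ is nondegenerate and self-decomposable [Sat, §17]. Such laws are absolutely continuous [Sat, §27] and unimodal [Ya]. Let $\rho$ be the density and $x_0$ a mode.

### Step 1. The singular part

We show that
$$\|S_t\|_p=e^{-(s_p+o(1))t}\quad\text{in the finite-type case}.\tag{5}$$
A change of variables gives $\|S_t\|_p^p=e^{-\lambda pt}\Delta(t)$, where
$$\Delta(t)=\operatorname*{ess\,sup}_{\pi}\frac{e^t\rho(e^tz)}{\rho(z)}=\sup_{\pi(B)>0}\frac{\pi(e^tB)}{\pi(B)}.$$
We must prove $\Delta(t)=e^{(\kappa+o(1))t}$, where $\kappa=\lambda$ for one-sided jumps and $\kappa=\min(\lambda,1)$ for two-sided jumps.

*Upper bound.* Invariance gives $\pi(B)\ge e^{-\lambda t}\pi(e^tB)$, so $\Delta(t)\le e^{\lambda t}$.

For two-sided jumps we also need $\Delta(t)\le Ce^t$. Unimodality gives $\rho(e^tz)\le\rho(z)$ for $|z|>|x_0|$, which suffices if $x_0=0$. Suppose $x_0\neq0$. Since $\rho$ is bounded near $x_0/2$, the inequality $\rho(2z)\le2^{\lambda-1}\rho(z)$ shows that $\rho$ is essentially bounded near $x_0$, and hence on $\mathbb R$. The support of $\pi$ is unbounded in both directions, so unimodality bounds $\rho$ below on $[-|x_0|,|x_0|]$. Thus $\Delta(t)\le Ce^t$.

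*Lower bound.* For each $u\ne0$, both $\int_0^\xi(1-e^{-|u|v})\,dv/v$ and $\int_0^\xi(1-\cos uv)\,dv/v$ are asymptotic to $\log\xi$ as $\xi\to\infty$. For one-sided jumps, Fatou's lemma therefore gives
$$\int e^{-\xi|x|}\pi(dx)=\exp\Big(-\int\!\!\int_0^\xi(1-e^{-|u|v})\frac{dv}v\,\mu(du)\Big)\le\xi^{-\lambda+o(1)}.$$
In the same way, $|\hat\pi(\xi)|\le|\xi|^{-\lambda+o(1)}$ for two-sided jumps.

In the first case use Markov's inequality. In the second use Esseen's inequality
$$\pi([-\varepsilon,\varepsilon])\le C\varepsilon\int_{|\xi|\le1/\varepsilon}|\hat\pi(\xi)|\,d\xi.$$
Both give $\pi([-\varepsilon,\varepsilon])\le\varepsilon^{\kappa-o(1)}$. Taking $B=e^{-t}[-K,K]$, with $\pi([-K,K])>0$, proves (5).

### Step 2. Upper bounds on $\gamma_p$

Put $D=\max(D_{F_+},D_{F_-})$. We claim that
$$\|T_t\|_p\ge\max\{\|S_t\|_p,\ D(2e^t)^{1/p}\}.\tag{6}$$
If $0<\pi(B_j)\to0$, then $\|\Pi1_{B_j}\|_p/\|1_{B_j}\|_p\to0$. Hence
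$$\|T_t\|_p\ge\limsup_j\frac{\|P_t1_{B_j}\|_p}{\|1_{B_j}\|_p}.$$
Choose sets $B_j$ on which the ratio defining $\Delta(t)$ approaches its essential supremum. Since $P_t\ge S_t$, this gives the first bound.

For the second, suppose $F_+$ never vanishes, and take $B=(r,\infty)$. On $\{x>2e^tr\}$ we have $P_t1_B(x)\ge\nu_t((-r,\infty))$, which tends to $1$ as $r\to\infty$. The left tail is treated in the same way. This proves (6), and so $\gamma_p\le\min(s_p,\alpha/p)$.

If $\alpha\le p$, this already gives $\gamma_p\le1$. If $\alpha>p$, then $x\in L^p(\pi)$ by (I1). The centred identity function is then an eigenfunction of $P_t$ with eigenvalue $e^{-t}$, so again $\gamma_p\le1$.

### Step 3. The essential norm

We may now assume $\alpha>0$. We claim that
$$\|P_t\|_e\le\|S_t\|_p+C\,D(e^t/4)^{1/p}\qquad(e^t\ge4),\tag{7}$$
with $C$ independent of $t$.

Fix $t$ and $\varepsilon>0$. Truncate the density of the absolutely continuous part of $\nu_t$, losing mass at most $\varepsilon$. We obtain a function $m\le M$ supported in some $[-R,R]$. Let
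$$Q(x,dz)=m(z-e^{-t}x)\,dz.$$
By (4), $\|P_t-S_t-Q\|_p\le\varepsilon^{1/q}$.

By invariance, $Q(x,\{\rho=0\})=0$ for $\pi$-a.e. $x$. Take $L>2\max(R,|x_0|)$, and write $Q=Q_1+Q_2+Q_3$ by restricting $z$ to the sets
$$\{|z|\le L,\ \rho\ge\eta\},\qquad\{|z|\le L,\ 0<\rho<\eta\},\qquad\{|z|>L\}.$$
The kernel $Q_1$ has bounded density with respect to $\pi$, so it is compact. Next,
$$Q_21\le M\operatorname{Leb}\{|z|\le L,\ 0<\rho<\eta\}.$$
So $\|Q_2\|_p\to0$ as $\eta\to0$, by (4). Finally, unimodality gives, for $|z|>L$,
$$Q_3^*1(z)=\frac1{\rho(z)}\int e^t\rho\big(e^t(z-y)\big)m(y)\,dy\le\frac{e^t\rho(e^tz/2)}{\rho(z)}.$$

Choose $\Lambda_0$ with $D(\Lambda_0)<1/2$. For large positive $z$, monotonicity of $\rho$ gives
$$\Lambda_0z\rho(z)\ge F_+(z)-F_+(\Lambda_0z)\ge\tfrac12F_+(z),\qquad \tfrac14e^tz\,\rho(e^tz/2)\le F_+(e^tz/4).$$
Hence $Q_3^*1(z)\le8\Lambda_0F_+(e^tz/4)/F_+(z)$. The same holds on the left, and a tail that eventually vanishes contributes nothing. By (4),
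$$\limsup_{L\to\infty}\|Q_3\|_p^p\le8\Lambda_0D(e^t/4).$$
Letting $\eta\to0$, then $L\to\infty$, then $\varepsilon\to0$ proves (7).

### Step 4. Conclusion

Let $0<\gamma<\min\{1,\alpha/p,s_p\}$. By (5) and (7), $\|P_t\|_e<e^{-\gamma t}$ for large $t$. A bounded Lipschitz function $f$ is $\gamma$-Hölder, so
$$|T_sf(x)|\le\int|P_sf(x)-P_sf(y)|\,\pi(dy)\le C_fe^{-\gamma s}\int|x-y|^\gamma\pi(dy).$$
The last integral belongs to $L^p(\pi)$ by (I1), because $\gamma p<\alpha$. Lemma 7 gives $\gamma_p\ge\gamma$. This proves (2). ∎

## 5. The tail index: end of the proof of Theorem 3

Write $F=F_+$. The Lévy measure of $\pi$ gives mass $N(r)$ to $(r\vee1,\infty)$. The estimates below are in the spirit of those of Latała [La] and of Hitczenko and Montgomery-Smith [HM] for independent sums.

### Formula (3) when $N(1)=0$

Here $G=0$, so we must show $\alpha_+=\infty$. We use Hoffmann-Jørgensen's argument. Let $Y$ be a Lévy process with $Y_1\sim\pi$, and put $\bar Y=\sup_{s\le1}Y_s$. The upward jumps of $Y$ are at most $1$. Choose $K$ with $\mathbb P(\inf_{s\le1}Y_s\ge-K)\ge1/2$. The strong Markov property at first passage times gives
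$$\mathbb P(\bar Y>r+K)\le2F(r),\qquad \mathbb P(\bar Y>2y+1)\le\mathbb P(\bar Y>y)^2.$$
Hence $F(2r+2K+1)\le4F(r)^2$, and $D_F(3)=0$.

### Formula (3) when $N(1)>0$

The function $G$ is nonincreasing and tends to $0$. Taking $k=\lceil r\rceil$ in its definition shows that
$$G(r)\ge e^{-2r\log r}\quad\text{for large }r.\tag{8}$$
Write $\pi$ as the law of an independent sum $J+U$. Here $J$ is the sum of the points of a Poisson process on $(1,\infty)$ whose intensity $n$ satisfies $n((r,\infty))=N(r)$. The variable $U$ is infinitely divisible, with Lévy measure on $(-\infty,1]$.

*Lower bound.* The probability of exactly $k$ points above $r/k$ is at least $e^{-N(1)}(N(r/k)/k)^k$. So $\mathbb P(J>r)\ge e^{-N(1)}G(r)$, and for large $r$,
$$F(r)\ge\tfrac12e^{-N(1)}G(2r).\tag{9}$$

*Upper bound.* Let $r$ be large and put $H=-\log G(r)$. Then $N(r/k)\le ke^{-H/k}$ for all $k$. In particular, a point above $r$ occurs with probability at most $e^{-H}$. Let $J'$ be the sum of the other points, and put $\theta=H/(4r)$. Then
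$$\log\mathbb Ee^{\theta J'}=\int_{u\le r}(e^{\theta u}-1)\,n(du).$$
The range $u\le r/H$ contributes at most $N(1)$. The rest is covered by the intervals $(r/(2k),r/k]$ with $k=1,2,4,\dots$ and $k\le H$. Each contributes at most
$$2ke^{-H/(2k)}\cdot\frac H{4k}e^{H/(4k)}=\frac H2e^{-H/(4k)}\le2k.$$
The total is at most $N(1)+4H\le5H$. By Markov's inequality $\mathbb P(J'>24r)\le e^{-H}$, so $\mathbb P(J>24r)\le2G(r)$.

The Lévy–Khintchine formula gives $\log\mathbb Ee^{vU}\le Ce^v$ for $v\ge1$. Taking $v=\log r$ and using (8),
$$\mathbb P(U>3r)\le e^{Cr-3r\log r}\le G(r).$$
Thus $F(27r)\le3G(r)$. With (9) and (I2), this proves $\alpha_+=\operatorname{ind}G$.

### Statements (i)–(iii)

We may assume $N(1)>0$. Let $\Lambda\ge3$, $k\ge2$ and $j=\lfloor k/2\rfloor$. Since $2j\le k\le3j$, for large $r$ we have
$$\big(N(\Lambda r/k)/k\big)^k\le\big(N(r/j)/j\big)^k\le G(r)^2.$$
So $N(\Lambda r)\le G(\Lambda r)\le\max\{N(\Lambda r),G(r)^2\}$. Therefore
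$$D_G(\Lambda)=\limsup_{r\to\infty}\frac{N(\Lambda r)}{G(r)}\qquad(\Lambda\ge3).\tag{10}$$
Note also that $N(r)=\int_r^\infty\bar\mu(u)\,du/u$ for $r\ge1$.

**(i)** Since $G\ge N$, (10) gives $D_G(\Lambda)\le D_N(\Lambda)\le D_{\bar\mu}(\Lambda)$. If $\bar\mu$ is regularly varying, the reverse inequality between the indices follows from $G(r)\ge\bar\mu(er)$ and (I1).

**(ii)** Here $N(r)\le e^{-cr\log r}$ for large $r$. By (8) and (10), $D_G(\Lambda)=0$ for large $\Lambda$.

**(iii)** Enlarging $h$, we may assume that it is nondecreasing and that $h(r)\ge r$. Let
$$\mu=\sum_{j\ge1}m_j\delta_{u_j},\qquad m_j=\tfrac12e^{-h(u_j)}.$$
Start from $u_0=e$ and $m_0=1$. Choose each $u_j$ so large that $y_j=u_j/(ju_{j-1})>1$ and
$$m_j\log u_j\le2^{-j}m_{j-1},\qquad y_j^{-y_j}\le m_j.$$
The last condition can be met because $h(r)=o(r\log r)$. These choices give $\sum_{i>j}m_i\log u_i\le m_j$ for all $j\ge0$. In particular $N\le1$, and $\bar\mu(r)\le2m_j\le e^{-h(r)}$ for $u_{j-1}\le r<u_j$.

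Fix $\Lambda\ge3$, take $j\ge e\Lambda$ large, and put $r=u_j/(e\Lambda)$. Then $N(\Lambda r)\ge m_j$. In the supremum defining $G(r)$, the terms with $k\ge y_j$ are at most $k^{-k}\le m_j$. For $k<y_j$ we have $r/k>u_{j-1}$, so
$$N(r/k)\le m_j\log(e\Lambda k)+m_j\le km_j(2+\log\Lambda).$$
Hence $G(r)\le m_j(2+\log\Lambda)$ for large $j$. By (10), $D_G(\Lambda)\ge1/(2+\log\Lambda)$, so $\alpha_+=0$. ∎

The obstruction in (iii) is a long, nearly deterministic descent. This is the mechanism of the example in [Ku, §4].

## 6. Proof of Theorem 4

Let $\ell$ be the Lipschitz constant of $b$, and let $X_0=x$.

**Step 1. Tails.** Put $U_t=\int_0^te^{-(t-s)}dZ_s$ and $Y=X-U$. Then $Y'=b(Y+U)+U$. So $w=(1+|Y|^2)^{1/2}$ satisfies $w'\le-cw+C(1+|U|)$, and
$$|X_t|\le e^{-ct}|x|+\xi_t,\qquad \xi_t=1+|U_t|+C\int_0^te^{-c(t-s)}(1+|U_s|)\,ds.\tag{11}$$
Since the jumps are bounded, $\log\mathbb Ee^{\langle v,U_t\rangle}\le C|v|e^{C|v|}$ uniformly in $t$. By Jensen's inequality, $\sup_t\mathbb Ee^{\theta\xi_t}\le\exp(e^{C\theta})$ for $\theta\ge1$, with a larger $C$.

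The process is Feller, and its laws are tight by (11), so an invariant probability $\pi$ exists. Markov's inequality with $\theta=C^{-1}\log r$, together with (11), gives
$$\pi\{|x|\ge r\}\le e^{-c_1r\log r}\quad\text{for large }r.\tag{12}$$

**Step 2. Densities.** Write $Z=Z'+Z''$ as an independent sum. Here $Z''$ is compound Poisson of rate $\lambda_0>0$, with jumps uniform on a ball $B(0,8\delta)$. Freeze all the noise except the size of one jump of $Z''$ before time $t$. As a function of that size, $X_t$ is a bijection of $\mathbb R^d$. This map and its inverse are $e^{\ell t}$-Lipschitz.

It follows that
$$A_t(x,\cdot)=\mathbb P_x\big(X_t\in\cdot,\ Z''\text{ jumps in }[0,t]\big)$$
has a Lebesgue density bounded by a constant $M_t$ independent of $x$. The remaining mass is $e^{-\lambda_0t}$. Letting $t\to\infty$ shows that $\pi$ has a density $\rho$.

Now let $r$ be large, $|x|\le2r$ and $\tau=\varepsilon/r$, with $\varepsilon$ small and fixed. With probability at least $\lambda_0\tau/2$, the process $Z''$ jumps exactly once in $[0,\tau]$ and $\sup_{s\le\tau}|Z'_s|\le\delta$. If that jump is set to zero, Gronwall's inequality gives
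$$|X_\tau-x|\le(\delta+\tau|b(x)|)e^{\ell\tau}\le2\delta.$$
As $e^{\ell\tau}\le2$, the image of $B(0,8\delta)$ under the bijection contains $B(x,2\delta)$. Therefore
$$P_\tau(x,dz)\ge\frac{c_2}r1_{B(x,2\delta)}(z)\,dz.$$
Apply this $k=\lceil2r/\delta\rceil$ times, passing through balls of radius $\delta/2$ equally spaced along the segment from $x$ to $z$. We obtain
$$P_{k\tau}(x,dz)\ge e^{-C_2r\log r}\,dz\qquad(x,z\in B(0,r)).\tag{13}$$
In particular, $\rho\ge\frac12e^{-C_2r\log r}$ a.e. on $B(0,r)$ for large $r$.

**Step 3. Strong convergence.** Fix a large $r$. By (11), the law at time $t$ gives mass at least $1/2$ to $B(0,r)$ for all large $t$, whatever the initial law. By (13), any two initial laws therefore eventually have common mass at least some fixed $\eta>0$.

Apply this to the normalized positive and negative parts of $(\nu-\nu')P_s$, for probabilities $\nu,\nu'$. It gives
$$\lim_t\|(\nu-\nu')P_t\|_{TV}\le(1-\eta)\|(\nu-\nu')P_s\|_{TV}.$$
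Letting $s\to\infty$ shows that the limit is zero. So $\pi$ is unique, and $T_t\to0$ strongly in $L^p$.

**Step 4. The essential norm.** Fix $t>0$ with $c_1e^{ct}>2C_2$. Choose $R$ with $e^{-\lambda_0t}+\mathbb P(\xi_t>R)<1$, and set
$$Q(x,dz)=1_{\{|z|\le e^{-ct}|x|+R\}}A_t(x,dz).$$
By (4) and (11), $\|P_t-Q\|_p<1$. By (12) and the lower bound on $\rho$,
$$Q^*1(z)\le\frac{M_t\,\pi\{|x|\ge e^{ct}(|z|-R)\}}{\rho(z)}\longrightarrow0\qquad(|z|\to\infty).$$
So, by (4), the restriction of $Q$ to $|z|>L$ has norm tending to zero as $L\to\infty$. Its restriction to $|z|\le L$ has bounded density with respect to $\pi$. Hence $Q$ is compact, and $\|P_t\|_e<1$.

If $\gamma_p$ were zero, $T_t$ would have an eigenvalue of modulus $1$. This contradicts Step 3. ∎

## References

[Ba] P. Baxendale, Renewal theory and computable convergence rates for geometrically ergodic Markov chains, *Ann. Appl. Probab.* 15 (2005).

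[BDK] W. Bryc, A. Dembo, A. Kagan, On the maximum correlation coefficient, *Theory Probab. Appl.* 49 (2005).

[CJR] R. Coifman, P. Jones, J. L. Rubio de Francia, Constructive decomposition of BMO functions and factorization of $A_p$ weights, *Proc. Amer. Math. Soc.* 87 (1983).

[GW] F. Gong, L. Wu, Spectral gap of positive operators and applications, *J. Math. Pures Appl.* 85 (2006).

[HM] P. Hitczenko, S. Montgomery-Smith, Measuring the magnitude of sums of independent random variables, *Ann. Probab.* 29 (2001).

[KM] I. Kontoyiannis, S. Meyn, Geometric ergodicity and the spectral gap of non-reversible Markov chains, *Probab. Theory Related Fields* 154 (2012).

[Ku] A. Kulik, Asymptotic and spectral properties of exponentially $\phi$-ergodic Markov processes, *Stochastic Process. Appl.* 121 (2011). Numbering follows the 2009 arXiv version.

[La] R. Latała, Estimation of moments of sums of independent real random variables, *Ann. Probab.* 25 (1997).

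[Pe] S. Peszat, Lévy–Ornstein–Uhlenbeck transition semigroup as second quantized operator, *J. Funct. Anal.* 260 (2011).

[RR] G. Roberts, J. Rosenthal, Geometric ergodicity and hybrid Markov chains, *Electron. Commun. Probab.* 2 (1997).

[RT] G. Roberts, R. Tweedie, Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains, *J. Appl. Probab.* 38A (2001).

[Sar] R. Sarkar, Spectral theory for non-local Ornstein–Uhlenbeck operators, arXiv:2502.15183.

[Sat] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[TM] A. Taghvaei, P. Mehta, On the Lyapunov Foster criterion and Poincaré inequality for reversible Markov chains, arXiv:2005.08145.

[Ya] M. Yamazato, Unimodality of infinitely divisible distribution functions of class L, *Ann. Probab.* 6 (1978).
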